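# Parallel cuts: a short proof of the sharp anisotropic capillary inequality outside convex sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrero, Quaas and Zuniga proved a sharp anisotropic capillary inequality outside convex obstacles, with its equality cases, in the plane and for nonpositive adhesion. We give a one-page proof. We remove the drop one half-space at a time, remove parallel pieces of equal volume from the Wulff shape, and add up the ordinary Wulff inequalities for these pieces. The same proof gives the inequality and its equality cases in every dimension and throughout the partial-wetting range. A separate final section recovers their uniform stability theorem, also in every dimension.

## 1. The theorem

Let $d\ge2$. A *convex body* is a compact convex subset of $\mathbb R^d$ with nonempty interior. We write $h_Q(\xi)=\max_{p\in Q}p\cdot\xi$ for the support function of $Q$. Sets of finite perimeter are identified modulo null sets, and surface integrals are taken with respect to $\mathcal H^{d-1}$.

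Fix a convex body $W$ and a continuous function $\beta$ on the unit sphere with
$$-h_W(-n)<\beta(n)<h_W(n)\qquad\text{for all } n\in\mathbb S^{d-1}. \tag{1}$$
The hyperplane $\{p\cdot n=\beta(n)\}$ then cuts $W$ into two convex bodies,
$$K(n)=W\cap\{p\cdot n\ge\beta(n)\},\qquad L(n)=W\cap\{p\cdot n\le\beta(n)\}.$$
Their common facet is the *base* of the cap $K(n)$. Since $|K(n)|$ is continuous in $n$,
$$m:=\min_n|K(n)|\in(0,|W|).$$

Let $C\subsetneq\mathbb R^d$ be closed and convex with nonempty interior. A *drop* is a set $E\subset\mathbb R^d\setminus C$ of finite perimeter with $0<|E|<\infty$. Its reduced boundary consists of the free part $\Sigma=\partial^*E\setminus C$ and the wetted part $\Gamma=\partial^*E\cap\partial C$. The outer unit normals satisfy $\nu_E=-\nu_C$ almost everywhere on $\Gamma$. The energy of the drop is
$$\mathcal E(E)=\int_\Sigma h_W(\nu_E)-\int_\Gamma\beta(\nu_C).$$

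**Theorem 1.** *Every drop satisfies*
$$\mathcal E(E)\ \ge\ d\,m^{1/d}\,|E|^{(d-1)/d}.$$
*Equality holds if and only if $E=x_0+tK(n)$, where $t>0$, $|K(n)|=m$, and the entire base of $E$ lies in a supporting face of $C$ with outer normal $n$.*

Suppose $0\in\operatorname{int}W$, and put $\varphi=h_W$ and $\beta(n)=\lambda\varphi(-n)$. The exterior trace of $\chi_E$ on $\partial C$ is $\chi_\Gamma$, so $\mathcal E$ is the energy of [CQZ]. Condition (1) becomes
$$-1<\lambda<\min_n\frac{\varphi(n)}{\varphi(-n)}.$$
The case $d=2$, $-1<\lambda\le0$ of Theorem 1 is exactly the main theorem of that paper, [CQZ, Theorem 2.10]. No symmetry or smoothness of $W$ is assumed, and both $C$ and $E$ may be unbounded.

### Previous results

When $W$ is the unit ball and $\lambda=0$, the inequality is due to Choe, Ghomi and Ritoré [CGR]. Fusco and Morini [FM] settled equality for nonsmooth obstacles. Liu, Wang and Weng [LWW] gave a proof by the Alexandrov–Bakelman–Pucci (ABP) method.

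Fusco, Julin, Morini and Pratelli [FJMP] treated the unit ball and all $\lambda\in(-1,1)$, including equality. Their ABP proof uses a Neumann problem, viscosity conditions along the contact line, a difficult volume estimate for boundary subdifferentials, and approximation by smooth configurations.

For general $W$, the planar proof in [CQZ] decomposes the drop into indecomposable components and fills their exterior pockets. It uses the Jordan-curve structure of planar sets of finite perimeter to show that each completed component has a connected wetted set. It then fills part of the obstacle, in one of three ways, and applies the Wulff inequality. The topological step requires $d=2$, and the last step requires $\lambda\le0$.

The December 2026 preprint [A] proves the inequality for every norm, every dimension and all $\lambda\in(-1,1)$. It states that it does not address the equality cases, so it does not contain [CQZ, Theorem 2.10]. I have seen only its abstract and parts of its introduction, which discusses the Neumann-problem method of [FJMP]. I therefore make no detailed comparison with its proof.

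### What is new

The main contribution is the proof in Section 3. Its only substantial input is the classical obstacle-free Wulff theorem, which [CQZ] also uses. It needs no topology, decomposition into components, differential equation, regularity theory or smoothing. The inequality and the equality cases both follow from a single estimate, (5) below.

To my knowledge, the equality characterization for general $W$ is new when $d\ge3$ or $\lambda>0$. The same applies to the stability theorem of Section 4 when $d\ge3$. The classification of the transported ABP property in [CQZ, Section 5] is logically independent of these results and is not considered here.

Three classical ideas enter the proof:

- Cutting two sets by parallel hyperplanes in matching proportions comes from the Hadwiger–Ohmann proof of the Brunn–Minkowski inequality [HO].
- Successive half-space cuts are the usual way to show that a convex body has no more perimeter than a set containing it; see, for example, [CQZ, Lemma 2.1].
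- Viewing a cap as a Wulff shape in its own right goes back to Winterbottom [Wi].

## 2. Notation and three standard facts

For a finite $\mathbb R^d$-valued measure with polar decomposition $\mu=\nu|\mu|$, and a convex body $Q$, put
$$P_Q(\mu)=\int h_Q(\nu)\,d|\mu|.$$
This is increasing in $Q$, subadditive in $\mu$, and additive on mutually singular measures. Translating $Q$ by $z$ adds $z\cdot\mu(\mathbb R^d)$.

For a set $A$ of finite volume and finite perimeter, let
$$\mu_A=-D\chi_A=\nu_A\,\mathcal H^{d-1}|_{\partial^*A}.$$
The derivative of a function in $BV(\mathbb R^d)$ has total integral zero, so $\mu_A(\mathbb R^d)=0$. Thus the anisotropic perimeter $P_Q(\mu_A)$ is unchanged by translating $Q$, and $Q$ need not contain the origin.

**(F1) Wulff's theorem** [T, FoM]. *If $|A|=|Q|$, then $P_Q(\mu_A)\ge d|A|$. Equality holds exactly when $A$ is a translate of $Q$.*

**(F2) Cutting by a half-space** (cf. [M, Theorem 16.3]). *If $H=\{x\cdot n>c\}$, then $A\cap H$ has finite perimeter and*
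$$\mu_{A\cap H}=\mu_A|_H-n\,\alpha$$
*for a finite nonnegative measure $\alpha$, the area measure of the cut face.*

To see this, take smooth nondecreasing functions $\eta_j$ of $x\cdot n$, with values in $[0,1]$, that increase pointwise to $\chi_H$. Then
$$-D(\eta_j\chi_A)=\eta_j\mu_A-n\,\eta_j'\chi_A\,dx.$$
The left side has total integral zero, so the nonnegative measures $\eta_j'\chi_A\,dx$ have mass at most $|\mu_A|(\mathbb R^d)$. Now let $j\to\infty$.

**(F3) Lower semicontinuity.** *If $\mu_i\to\mu$ as distributions and $\mu_i(\mathbb R^d)=\mu(\mathbb R^d)$ for all $i$, then $P_Q(\mu)\le\liminf_iP_Q(\mu_i)$.*

Indeed, translating $Q$ changes all these numbers by the same constant, so we may assume $0\in Q$. Then $P_Q(\mu)$ is the supremum of $\int X\cdot d\mu$ over smooth compactly supported fields $X$ with values in $Q$.

## 3. Proof of Theorem 1

**Lemma 2.** *If $E$ is a drop with $|E|<|W|$, there is a convex body $R\subset W$ with $|R|=|W|-|E|$ such that*
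$$\int_\Sigma h_W(\nu_E)\ \ge\ d|E|+\int_\Gamma h_R(\nu_C). \tag{2}$$

*Proof.* Since $C$ is closed and convex, its complement is a countable union of open half-spaces $H_1,H_2,\dots$. Put
$$E_i=E\setminus(H_1\cup\dots\cup H_i),\qquad \gamma=\nu_C\,\mathcal H^{d-1}|_\Gamma,\qquad \mu_i=\mu_{E_i}+\gamma .$$
Then $\mu_0=\mu_E|_\Sigma$ and $\mu_i(\mathbb R^d)=\gamma(\mathbb R^d)$. Since $|E_i|\to0$, we also have $\mu_i\to\gamma$ as distributions. In words, the cuts move the free surface down onto the wetted surface.

We construct convex bodies $W=W_0\supset W_1\supset\cdots$ with $|W_i|=|W|-|E|+|E_i|$ and
$$P_{W_{i-1}}(\mu_{i-1})\ \ge\ d\,|E_{i-1}\cap H_i|+P_{W_i}(\mu_i). \tag{3}$$
Write $H=H_i=\{x\cdot n>c\}$ and $A=E_{i-1}\cap H$. If $|A|=0$, take $W_i=W_{i-1}$. Otherwise $0<|A|<|W_{i-1}|$, so some parallel hyperplane splits $W_{i-1}$ into convex bodies
$$Q=W_{i-1}\cap\{p\cdot n\ge b\},\qquad W_i=W_{i-1}\cap\{p\cdot n\le b\},\qquad\text{with } |Q|=|A|.$$
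Since $\gamma$ vanishes on $H$, fact (F2) gives
$$\mu_A=\mu_{i-1}|_H-n\alpha,\qquad \mu_i=\mu_{i-1}-\mu_A=\mu_{i-1}|_{H^c}+n\alpha .$$
We have $h_Q(-n)=-b$ and $h_{W_i}(n)=b$, and both bodies lie in $W_{i-1}$. Hence (F1) and subadditivity give
$$\begin{aligned}
d|A|\le P_Q(\mu_A)&\le P_{W_{i-1}}(\mu_{i-1}|_H)-b\,\alpha(\mathbb R^d),\\
P_{W_i}(\mu_i)&\le P_{W_{i-1}}(\mu_{i-1}|_{H^c})+b\,\alpha(\mathbb R^d).
\end{aligned}$$
Adding the two lines proves (3).

The set $R=\bigcap_iW_i$ is a convex body of volume $|W|-|E|>0$. Summing (3) and using $R\subset W_i$, we get
$$P_W(\mu_0)\ge d\,(|E|-|E_i|)+P_R(\mu_i).$$
Letting $i\to\infty$ and applying (F3) proves (2). ∎

*Proof of Theorem 1.* Dilate $E$ and $C$ together so that $|E|=m$, and take $R$ from Lemma 2.

**The inequality.** Suppose that $h_R(n)\le\beta(n)$ for some $n$. Then $R\subset L(n)$, while
$$|L(n)|=|W|-|K(n)|\le|W|-m=|R|.$$
Nested convex bodies of equal volume coincide. Therefore
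$$R=L(n),\qquad h_R(n)=\beta(n),\qquad |K(n)|=m. \tag{4}$$
In particular, $h_R\ge\beta$ on the whole sphere, and (2) gives
$$\mathcal E(E)-dm\ \ge\ \int_\Gamma(h_R-\beta)(\nu_C)\ \ge\ 0. \tag{5}$$

**Equality.** At most one direction $n$ satisfies (4), because $n$ is then the outer normal of $R$ on the nonempty set $\partial R\cap\operatorname{int}W$.

Suppose $\mathcal E(E)=dm$. By (4) and (5), there is a direction $n$ with $|K(n)|=m$ and $\nu_C=n$ almost everywhere on $\Gamma$. If $\Gamma$ is null, any minimizing direction will do. Put $K=K(n)$. Since $h_K(-n)=-\beta(n)$,
$$\mathcal E(E)=P_K(\mu_E)+\int_\Sigma(h_W-h_K)(\nu_E). \tag{6}$$
The first term is at least $dm$, and the second is nonnegative. By (F1), $E$ is a translate of $K$ and the integral vanishes.

On the base of $E$ the integrand equals $h_W(-n)+\beta(n)>0$. So almost every point of the base lies in $\Gamma$, where $\nu_C=n$. It follows that the hyperplane of the base supports $C$ with outer normal $n$. Since $C$ is closed, it contains the entire base.

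Conversely, let $E$ be such a translate of a minimizing cap $K$. Then $\Gamma$ is its base up to a null set, so (6) holds. The rest of $\partial K$ lies in $\partial W$, so $h_K(\nu_E)=h_W(\nu_E)$ almost everywhere on $\Sigma$. Thus $\mathcal E(E)=P_K(\mu_K)=dm$. ∎

This completes the proof of the main theorem.

## 4. A further consequence: uniform stability

Estimate (5) also yields [CQZ, Theorem 2.12], which is the case $d=2$ of the next result. Here $x\lesssim y$ means $x\le M_d\,y$ for a constant $M_d$ depending only on $d$.

**Theorem 3.** *Let $0\in\operatorname{int}W$ and $\beta(n)=\lambda h_W(-n)$, with $-1<\lambda\le0$. For a drop $E$, put*
$$\Theta=\frac{\mathcal E(E)}{d\,m^{1/d}|E|^{(d-1)/d}}-1 .$$
*There are $n$ and $x_0$ such that, with $r=(|E|/|K(n)|)^{1/d}$,*
$$\frac{|K(n)|}{m}-1\lesssim\Theta,\qquad \frac{|E\,\triangle\,(x_0+rK(n))|}{|E|}\lesssim\sqrt\Theta .$$
*Moreover, a largest indecomposable component $G_1$ of $E$ satisfies $|E\setminus G_1|\lesssim\Theta^{d/(d-1)}|E|$.*

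We use three more published results.

- **Quantitative Wulff inequality** [FMP, Theorem 1.1]. There is $c_d>0$ such that, for every convex body $K$ and $r=(|E|/|K|)^{1/d}$, some $x_0$ satisfies
$$P_K(\mu_E)\ge d|K|^{1/d}|E|^{(d-1)/d}\left(1+c_d\,\frac{|E\triangle(x_0+rK)|^2}{|E|^2}\right).$$
- **John's theorem** [J]. Every convex body in a space of dimension at most $d$ lies between $f+B$ and $f+dB$, for some point $f$ and some origin-centered ellipsoid $B$.
- **Decomposition** [ACMM, Theorem 1]. The indecomposable components $G_j$ partition $E$, and their perimeters sum to that of $E$. Consequently $\mu_E=\sum\mu_{G_j}$ and $|\mu_E|=\sum|\mu_{G_j}|$.

*Proof.* Normalize $|E|=m$, and take $R$ from Lemma 2. Put
$$\tau=-\lambda,\qquad D=\mathcal E(E)-dm=dm\Theta,\qquad v=\int_\Gamma\nu_C.$$
Choose a unit vector $n$ with $v=|v|n$, and call $p\cdot n$ the *height* of $p$. Write $K=K(n)$ and $L=L(n)$. Let $k$ and $\ell$ be their widths in direction $n$, and let $\varepsilon=h_R(n)-\beta(n)\ge0$.

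For a convex body $Q$, define
$$\Delta(Q)=\int_\Gamma h_Q(\nu_C)-|v|\,h_Q(n).$$
For $Q=-W$ this is the contact excess of [CQZ]. By Jensen's inequality, $\Delta\ge0$. The functional is translation invariant, positively homogeneous and additive under Minkowski sums. Moreover,
$$Q\subset Q'\quad\Longrightarrow\quad\Delta(Q)\le\Delta(Q')+|v|\,\bigl(h_{Q'}(n)-h_Q(n)\bigr). \tag{7}$$
Since $\beta=-\tau h_{-W}$, estimate (5) reads
$$\Delta(R)+\tau\Delta(-W)+\varepsilon|v|\le D. \tag{8}$$
Since $h_K\le h_W$ and $h_{-K}(n)=\tau h_{-W}(n)$, we also have
$$P_K(\mu_E)\le\mathcal E(E)+\Delta(-K)-\tau\Delta(-W)\le \mathcal E(E)+\Delta(-K). \tag{9}$$
Steps 1–3 prove that
$$\Delta(-K)\lesssim D. \tag{10}$$

**Step 1: reduction to small $\varepsilon/\ell$.** If $\tau\ge\frac12$, then $\Delta(-W)\le2D$ by (8).

If $\tau<\frac12$, pick a unit vector $e$ with $h_W(-e)\ge h_W(e)$. The width of $L(e)$ in direction $e$ is $(1-\tau)h_W(-e)$, which is at least a quarter of the width of $W$. So $L(e)$ contains a translate of $W/4$, and
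$$|R|\ge|L(e)|\ge4^{-d}|W|.$$
It follows that $R$ contains a translate of $-cW$, with $c=c(d)>0$. Indeed, after an affine map, $W$ lies between concentric balls of radii $1$ and $d$. The John ellipsoid of $R$ then has volume bounded below and semiaxes at most $d$, so all its semiaxes are bounded below.

The width of $R$ in direction $n$ is at most $\ell+\varepsilon$. Using (7) and (8), we obtain
$$k\lesssim\ell+\varepsilon,\qquad \Delta(-W)\lesssim D+\ell|v|\qquad\text{if }\tau<\tfrac12. \tag{11}$$

For every $\tau$, then, (7) gives
$$\Delta(-K)\le\Delta(-W)+\ell|v|\lesssim D+\ell|v|.$$
Set $s=(8d)^{d-1}\varepsilon/\ell$. If $s\ge\frac18$, then $\ell|v|\lesssim\varepsilon|v|\le D$, and (10) follows. So assume $s<\frac18$. In particular, $\varepsilon\le\ell$.

**Step 2: $R$ contains a cylinder near its top.** Let $F=K\cap L$ be the base. By John's theorem, $f+B\subset F\subset f+dB$ for a point $f$ and a centered ellipsoid $B\subset n^\perp$. Let $w$ be a lowest point of $W$, and put
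$$a=\mathcal H^{d-1}(B),\qquad u=f-w,\qquad Y=B+[0,1]u .$$
Note that $u\cdot n=\ell$. Let $S_t$ be the section of $W$ at height $\beta(n)+t\ell$. Comparison with the cone over $F$ with vertex $w$ gives
$$\begin{aligned}
S_t&\supset f+tu+(1+t)B &&(-1\le t\le0),\\
S_t&\subset f+tu+(1+t)dB &&(t\ge0).
\end{aligned}\tag{12}$$
Since $|R|\ge|L|$, it follows that
$$|L\setminus R|\le|R\setminus L|\le(2d)^{d-1}a\varepsilon=4^{1-d}a\ell s. \tag{13}$$

Let $s<t\le\frac14$ and $q\in f-tu+B/4$. By (12), the cylinder $q+B/4+[-t,t]u$ lies in $L$. It is symmetric about $q$ and has volume $2\cdot4^{1-d}a\ell t$. If $q\notin R$, then by convexity $R$ contains at most one point of each symmetric pair. At least half of the cylinder then lies in $L\setminus R$, contradicting (13).

As $R$ is closed, we conclude that $R\supset f+B/4-[s,\frac14]u$. Thus $R$ contains a translate of $Y/8$ whose top has height $\beta(n)-s\ell$. Since $-Y$ is a translate of $Y$, (7) and (8) give
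$$\Delta(-Y)=\Delta(Y)\le8\bigl(\Delta(R)+(\varepsilon+s\ell)|v|\bigr)\lesssim D .$$

**Step 3: covering $K$.** If $\tau<\frac12$, then $k/\ell\lesssim1$ by (11), and (12) gives
$$K\subset f+(1+k/\ell)\,d\,Y .$$
If $\tau\ge\frac12$, recall that $\Delta(-W)\le2D$. For $p\in K$, the segment $[w,p]$ meets $F$ at a point $f'$, and $p-f'\in[0,1](p-w)\subset W-w$. Hence
$$K\subset f+dY+(W-w).$$
In each of these two inclusions, both sides have the same lowest height $\beta(n)$. Applying (7) to their negatives proves (10).

**Step 4: conclusion.** By (9), (10) and the quantitative Wulff inequality,
$$\left(\frac{|K|}{m}\right)^{1/d}\left(1+c_d\,\frac{|E\triangle(x_0+rK)|^2}{|E|^2}\right)-1\lesssim\Theta .$$
Both factors are at least $1$. This proves the first two estimates when $\Theta\le1$. When $\Theta>1$, they hold trivially for any minimizing direction.

Finally, let $t_j=|G_j|/|E|$, so that $t_j\le\frac12$ for $j\ge2$. The energy is additive over the components, so Theorem 1 gives $\sum_jt_j^{(d-1)/d}\le1+\Theta$. Therefore
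$$\Theta\ge\sum_{j\ge2}\bigl(t_j^{(d-1)/d}-t_j\bigr)\ge(1-2^{-1/d})\sum_{j\ge2}t_j^{(d-1)/d}\ge(1-2^{-1/d})\Bigl(\sum_{j\ge2}t_j\Bigr)^{(d-1)/d}.$$
This is the last estimate. ∎
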